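\documentclass[12pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of the Fractional Moment Estimate
for Random Unitary Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Joye's theorem on the exponential decay of the
fractional moments of the matrix elements of $U_\omega(U_\omega-z)^{-1}$,
where $U_\omega=D_\omega S$ is the unitary Anderson model on $l^2(\Z^d)$ at
large disorder. We set the rows of $U_\omega$ to zero and restore them one
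at a time. This takes one resolvent identity, one elementary integral and an
induction. Neither a decoupling lemma nor a maximum principle is needed,
and all constants are explicit.
\end{abstract}

\section{Introduction}

The product $U_\omega=D_\omega S$ of a diagonal matrix of random phases and
a fixed unitary band matrix is a discrete time counterpart of the Anderson
Hamiltonian. In dimension one, such operators come from models of electronic
transport in rings, see \cite{bhj}, and they are close relatives of the
five-diagonal matrices attached to orthogonal polynomials on the unit
circle \cite{cmv}.

The $d$-dimensional model is due to Joye \cite{j}. He proved that the
fractional moments of its Green function decay exponentially, uniformly in
the spectral parameter, when $S$ is close to the identity. This implies pure
point spectrum \cite{j} and dynamical localization \cite{hjs}. His proof
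follows Aizenman--Molchanov \cite{am} and Aizenman--Graf \cite{ag}. It
combines the lattice equation for the Green function with a rank one formula,
in which one phase factor is replaced by $1$. An unwanted random factor is
then removed by a decoupling lemma, and the resulting inequality is solved by
a maximum principle on $l^\infty(\Z^d)$. Later large disorder results for
related unitary models, such as \cite{j2} and \cite{jsw}, rest on finite
volume restrictions, kept unitary by suitable boundary conditions.

In this note we replace the phase factor by $0$ instead. Unitarity is lost,
but $(1-\zeta V)^{-1}$ exists for every contraction $V$ and every
$|\zeta|<1$, and this is all we need. In exchange, the corresponding row of
the Green function becomes trivial. The rank one formula is then already a
recursion, in which the phase to be averaged occurs only once, so that there
is nothing to decouple. The theorem follows by induction on the number of
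non-zero rows.

Two earlier ideas lie behind this argument. The first is to avoid decoupling
by removing a site. For the self-adjoint Anderson model this is done by
Schenker \cite[Section 3]{sc}, whose argument is the closest to ours, and it
underlies the self-avoiding walk bounds of Hundertmark \cite{h} and
Tautenhahn \cite{t}. The second is the use of the contraction
$(1-|j\ket\bra j|)U$ and of its renewal equation, which appear in the study of
quantum recurrence by Gr\"unbaum, Vel\'azquez, Werner and Werner \cite{gvww}.
Our contribution is to notice that the second idea makes the first one
available for $U_\omega$. Compared with \cite{sc}, we also get the diagonal
and off-diagonal formulas from a single identity, and a finite induction takes
the place of the supremum over domains and the iteration along paths.

\section{The Model and Main Result}

Let $\{|k\ket\}_{k\in\Z^d}$ be the canonical basis of $l^2(\Z^d)$. We write
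$A(j,k)=\bra j|Ak\ket$ for the matrix elements of an operator $A$, and
$|x|=\max_i|x_i|$. The phases $\{\theta_k(\omega)\}_{k\in\Z^d}$ are i.i.d.\ on
$\T=\mathbb{R}/2\pi\Z$, with law $d\nu(\theta)=\tau(\theta)d\theta$, where
$\tau\in L^\infty(\T)$.

For $t\in\,]0,1[$ and $r=\sqrt{1-t^2}$, let $S_0(t)$ be the unitary operator
on $l^2(\Z)$ whose rows $2m$ and $2m+1$, $m\in\Z$, are given by
\begin{equation}
\begin{pmatrix} rt & r^2 & rt & -t^2\\ -t^2 & -rt & r^2 & -rt\end{pmatrix}
\end{equation}
in the columns $2m-1,\dots,2m+2$, and vanish elsewhere. For
$t=(t_1,\dots,t_d)\in\,]0,1[^d$, the model of \cite{j} is
\begin{equation}\label{defu}
U_\omega=D_\omega S,\qquad
D_\omega|k\ket=e^{-i\theta_k(\omega)}|k\ket,\qquad
S=S_0(t_1)\otimes\dots\otimes S_0(t_d).
\end{equation}
Each row of $S$ has $4^d$ non-zero entries, and
\begin{equation}\label{band}
S(j,l)=0\ \text{ if }|j-l|>2,\qquad |S(j,l)|\le|t|\ \text{ if }j\ne l.
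\end{equation}
For $s\in\,]0,1[$ we set
\begin{equation}\label{defc}
C=\sup_{\beta\in\C}\int_\T\frac{d\nu(\theta)}{|e^{i\theta}-\beta|^s}.
\end{equation}
Lemma \ref{int} below shows that $1\le C\le 2\pi\|\tau\|_\infty/(1-s)$.

The following is Theorem 2.1 of \cite{j}, with explicit constants.

\begin{thm}\label{main}
Let $s\in\,]0,1[$ and $t_0=(4^dC)^{-1/s}$. If $|t|<t_0$, then for all
$j,k\in\Z^d$ and all $z\in\C$,
\begin{equation}\label{est}
\E\big(|\bra j|U_\omega(U_\omega-z)^{-1}k\ket|^s\big)
\le(1+C)\,e^{-\gamma|j-k|},
\qquad \gamma=\frac s2\ln\frac{t_0}{|t|}>0.
\end{equation}
\end{thm}

\noindent{\bf Remarks:}\\
i) For a given $z$ with $|z|=1$, it is part of the assertion that almost
surely $U_\omega-z$ is injective and has every $|k\ket$ in its range. The
proof in \cite{j} is written for $|z|\ne1$.\\
ii) By \eqref{band} and the identity $C\,4^d|t|^se^{2\gamma}=1$, we have
\begin{equation}\label{cond}
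C\sum_{l\ne j}|S(j,l)|^se^{\gamma|j-l|}\le1\qquad\text{for all }j\in\Z^d.
\end{equation}
Our proof gives the bound \eqref{est} for any unitary $S$ and any $\gamma>0$
which satisfy \eqref{cond}. Rows may be replaced by columns in \eqref{cond},
since $D_\omega S^T=D_\omega U_\omega^TD_\omega^{-1}$.\\
iii) Independence is not essential. It suffices that, for every $j$, the
conditional law of $\theta_j$ given the other phases obey the bound
\eqref{defc} with a fixed constant $C$.

\begin{cor}[\cite{j}]\label{loc}
Under the hypotheses of Theorem \ref{main}, the spectrum of $U_\omega$ is
almost surely pure point.
\end{cor}

Section \ref{rank} contains the algebraic step, and Section \ref{frac} proves
the Theorem for $|z|\ne1$. The Corollary is recovered in Section \ref{secloc}.
The passage to the limit $|z|=1$ is carried out in the Appendix. From now on
we omit the index $\omega$.

\section{Rank One Perturbations}\label{rank}

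Fix $\zeta\in\C$ with $|\zeta|<1$. For $\Lambda\subset\Z^d$, let $P_\Lambda$
be the orthogonal projection onto $l^2(\Lambda)$, and define on $l^2(\Z^d)$
\begin{equation}
G_\Lambda=(1-\zeta P_\Lambda U)^{-1},\qquad
\|G_\Lambda\|\le(1-|\zeta|)^{-1}.
\end{equation}
As $P_\Lambda U=(P_\Lambda D)S$, this operator depends only on the phases
$\theta_l$ with $l\in\Lambda$. From
$G_\Lambda=1+\zeta P_\Lambda UG_\Lambda$ we read off
\begin{equation}\label{out}
G_\Lambda(j,k)=\delta_{jk}\qquad\text{if }j\notin\Lambda.
\end{equation}

Now let $j\in\Lambda$ and $\Lambda'=\Lambda\setminus\{j\}$. Since
$P_\Lambda U-P_{\Lambda'}U=e^{-i\theta_j}|j\ket\bra j|S$, the resolvent
identity is
$G_\Lambda=G_{\Lambda'}
+\zeta e^{-i\theta_j}G_\Lambda|j\ket\bra j|SG_{\Lambda'}$.
By \eqref{out} for $\Lambda'$, its $(j,k)$ matrix element reads
\begin{equation}\label{ren}
G_\Lambda(j,k)=\delta_{jk}
+\zeta e^{-i\theta_j}\,G_\Lambda(j,j)\,(SG_{\Lambda'})(j,k).
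\end{equation}
Put $\beta=\zeta(SG_{\Lambda'})(j,j)$. We solve \eqref{ren} for $k=j$, and
insert the result into \eqref{ren} for $k\ne j$, where
$G_{\Lambda'}(j,k)=0$. This gives
\begin{equation}\label{key}
G_\Lambda(j,j)=\frac{e^{i\theta_j}}{e^{i\theta_j}-\beta},\qquad
G_\Lambda(j,k)=\frac{\zeta}{e^{i\theta_j}-\beta}
\sum_{l\ne j}S(j,l)\,G_{\Lambda'}(l,k)\quad(k\ne j).
\end{equation}
Neither $\beta$ nor $G_{\Lambda'}$ depends on $\theta_j$.

\section{Estimates on Fractional Moments}\label{frac}

\begin{lem}\label{int}
The constant \eqref{defc} satisfies $1\le C\le2\pi\|\tau\|_\infty/(1-s)$.
\end{lem}

\begin{proof}
The lower bound comes from $\beta=0$. If $\beta=|\beta|e^{i\varphi}$, then
$|e^{i\theta}-\beta|=\big|e^{i(\theta-\varphi)}-|\beta|\big|
\ge|\sin(\theta-\varphi)|$. Moreover,
$\int_\T|\sin\theta|^{-s}d\theta
\le4\int_0^{\pi/2}(2\theta/\pi)^{-s}d\theta=2\pi/(1-s)$.
\end{proof}

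\begin{prop}\label{ind}
Assume \eqref{cond}. For every finite $\Lambda\subset\Z^d$ and all
$j,k\in\Z^d$,
\begin{equation}\label{fin}
\E\big(|G_\Lambda(j,k)|^s\big)\le Ce^{-\gamma|j-k|}.
\end{equation}
\end{prop}

\begin{proof}
We use induction on the cardinality of $\Lambda$. If $j\notin\Lambda$, and in
particular if $\Lambda$ is empty, \eqref{fin} follows from \eqref{out} and
$C\ge1$. If $j\in\Lambda$, we use \eqref{key} and average over $\theta_j$
first. For $k=j$, this gives at most $C$. For $k\ne j$, the inequality
$|\sum a_l|^s\le\sum|a_l|^s$, the induction hypothesis and \eqref{cond} give
\begin{align*}
\E\big(|G_\Lambda(j,k)|^s\big)
&\le C\sum_{l\ne j}|S(j,l)|^s\,\E\big(|G_{\Lambda'}(l,k)|^s\big)\\
&\le C\sum_{l\ne j}|S(j,l)|^s\,Ce^{\gamma|j-l|}e^{-\gamma|j-k|}
\le Ce^{-\gamma|j-k|}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $|z|\ne1$]
Let $G(\zeta)=(1-\zeta U)^{-1}$. As $\Lambda$ increases to $\Z^d$,
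\[
G(\zeta)-G_\Lambda=\zeta G_\Lambda(1-P_\Lambda)UG(\zeta)\longrightarrow0
\quad\text{strongly}.
\]
By Fatou's lemma, \eqref{fin} holds for $G(\zeta)$ whenever $|\zeta|<1$. The
bound \eqref{est} follows, because
\[
U(U-z)^{-1}=
\begin{cases}
G(\bar z)^* & \text{if }|z|<1,\\
1-G(1/z) & \text{if }|z|>1.
\end{cases}\qedhere
\]
\end{proof}

\section{Localization}\label{secloc}

Corollary \ref{loc} is deduced as in \cite{j}, and we only recall how. Let
$\mu_k$ be the spectral measure of $U$ associated with $|k\ket$, viewed on the
unit circle, and set
\begin{equation}\label{defb}
B_k(z)=\int\frac{d\mu_k(u)}{|u-z|^2}\in[0,\infty],\qquad |z|=1.
\end{equation}
Combescure's unitary version \cite{c} of the Simon--Wolff criterion \cite{sw}
states the following. Fix all phases except $\theta_k$. If, for one value of
$\theta_k$, the function $B_k$ is finite Lebesgue almost everywhere, then
$\mu_k$ is purely atomic for Lebesgue almost every $\theta_k$.

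By \eqref{bb} below and Fubini's theorem, $B_k$ is almost surely finite almost
everywhere. Since $\nu$ is absolutely continuous, the criterion shows that
$\mu_k$ is almost surely purely atomic. There are countably many $k$, so the
Corollary follows. \qed

\section{Appendix}

\subsection*{Proof of Theorem \ref{main} for $|z|=1$}

Fix $z$ with $|z|=1$. For $\rho>1$, let
$\psi_\rho=U(U-\rho z)^{-1}|k\ket$, so that
$\|\psi_\rho\|^2=\int|u-\rho z|^{-2}d\mu_k(u)$. For $|u|=1$,
\begin{equation}\label{mono}
|u-\rho z|^2=(\rho-1)^2+\rho|u-z|^2
\quad\text{decreases to }|u-z|^2\text{ as }\rho\downarrow1.
\end{equation}
Hence $\|\psi_\rho\|^2$ increases to the quantity $B_k(z)$ defined in
\eqref{defb}. Since $\|\psi_\rho\|^s\le\sum_j|\bra j|\psi_\rho\ket|^s$,
monotone convergence and \eqref{est} at the point $\rho z$ yield
\begin{equation}\label{bb}
\E\big(B_k(z)^{s/2}\big)\le(1+C)\sum_{j\in\Z^d}e^{-\gamma|j|}<\infty.
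\end{equation}
Thus, almost surely, $B_k(z)<\infty$ for every $k$. On this event no $\mu_k$
has an atom at $z$, so $U-z$ is injective, and by the spectral theorem each
$|k\ket$ lies in the domain of $(U-z)^{-1}$. By \eqref{mono} and dominated
convergence in $L^2(d\mu_k)$, we have $\psi_\rho\to U(U-z)^{-1}|k\ket$ in norm
as $\rho\downarrow1$. Fatou's lemma now gives \eqref{est} at $z$. \qed

\end{document}
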